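\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{que}{Question}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathtt{Tr}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ro}{\mathbf{r}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{Mean-field percolation on the trace of branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bernoulli percolation on the trace of a branching random walk on a non-amenable Cayley graph. The offspring distribution has all moments, and its mean lies strictly between $1$ and the recurrence threshold $1/\rho$. We prove that the trace a.s.\ satisfies the triangle condition and has the mean-field exponents $\gamma=\beta=1$ and $\delta=2$. After averaging over the trace, the estimates hold up to constant factors. The group and its generating set are arbitrary. For Cayley graphs and below the threshold, this answers a question of Benjamini and M\"uller. The $L^2$ condition that yields mean-field behaviour on non-amenable transitive graphs fails on each of these traces. The proof rests instead on a decoupling inequality for the branches of the family tree.
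\end{abstract}

\section{Introduction}

A branching random walk (BRW) on a graph starts from one particle. In each generation every particle is replaced by a random number of children, and each child takes a step of simple random walk. The edges crossed by some particle form the trace $\Tr$. On a Cayley graph with spectral radius $\rho$, a BRW with mean offspring $m$ is transient exactly when $m\le1/\rho$, see \cite{BP,GM}. Every non-amenable group therefore carries a natural family of thin infinite random graphs. Benjamini and M\"uller \cite{BM} began the study of their geometry. They showed that the critical percolation probability of the trace is less than $1$. They then asked whether percolation on the trace satisfies the triangle condition and has mean-field critical behaviour \cite[Question 4.2]{BM}.

Their questions on ends, speed and invariant non-amenability were settled by Hutchcroft \cite{H20}, following \cite{CR,GiM}. To our knowledge the question on critical behaviour has remained open. We answer it positively for every Cayley graph and every $1<m<1/\rho$, provided the offspring distribution has all moments. Theorem \ref{thm:ann} shows that the critical probability $p_c$ is deterministic and that the triangle diagram has finite mean, even slightly above $p_c$. It also shows that, averaged over the trace, the susceptibility, the percolation probability and the critical cluster size satisfy
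\[
\chi(p_c-\eps)\asymp\eps^{-1},\qquad \theta(p_c+\eps)\asymp\eps,\qquad \PP_{p_c}(|K|\ge n)\asymp n^{-1/2}.
\]
By Theorem \ref{thm:que}, almost every individual trace has the same exponents. We do not treat the threshold $m=1/\rho$ itself, or random base graphs; see Section \ref{sec:disc}.

On transitive graphs the triangle condition implies these exponents \cite{AN,BA}. It was verified for graphs with infinitely many ends by Schonmann \cite{Sc}, for a product of trees by Kozma \cite{Ko}, and for hyperbolic graphs by Hutchcroft \cite{H19}. A recent preprint \cite{OA} proves, on every non-amenable quasi-transitive graph, the stronger statement that the critical two-point function is a bounded operator on $\ell^2$. None of this transfers to the trace. The trace contains arbitrarily large regions in which critical percolation is locally supercritical, and its two-point operator is always unbounded at $p_c$ (Remark \ref{rem:rare}). Nor does unimodularity suffice. On general unimodular random graphs the averaged susceptibility can diverge below $p_c$ \cite{BPT}, and there can be percolation at $p_c$ \cite{AH}. Galton--Watson trees are well understood \cite{Ly,MPR}, but unlike them the trace has cycles and long-range correlations.

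The proof takes place on the family tree. Supermultiplicativity bounds the mean two-point function at criticality, an idea taken from \cite{H16}. A large deviation estimate then shows that its square decays exponentially faster. Here we use minimal covers by intervals, as in the lace expansion \cite{BrS}. The main step is to cut a triple of particles at its median, as in Haagerup's inequality \cite{Ha}, and to decouple the three branches although their traces overlap (Lemma \ref{lem:dec}). This gives the triangle condition. It also shows that the susceptibility of a given trace is comparable in $L^2$ to its mean, so that the dense regions do not affect the exponents.

\section{Preliminaries}

\subsection{Branching random walks}

Let $\Gamma$ be a group with identity $o$ and a finite symmetric generating set $\Sigma\not\ni o$ of size $d$. Let $G$ be the Cayley graph, with edges $\{x,xs\}$ for $s\in\Sigma$. We write $P$ for the transition operator of simple random walk and $\rho$ for its norm on $\ell^2(\Gamma)$.

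Let $T$ be a tree with root $\ro$. We write $\dist$ for its metric and put $|v|=\dist(\ro,v)$. The $T$-indexed walk $(S_v)_{v\in T}$ starts at $S_\ro=o$, and its increments along the edges of $T$ are independent and uniform on $\Sigma$. Its trace $\Tr$ is the image of $T$ in $G$. The BRW is the walk indexed by a Galton--Watson tree whose offspring variable $\xi$ has law $(\nu_k)$ and mean $m$. We assume throughout that
\begin{equation}\label{eq:ass}
\nu_0=0,\qquad \E\xi^k<\infty\ \text{ for all }k,\qquad 1<m<1/\rho .
\end{equation}
Constants $c,C\in(0,\infty)$ depend only on $G$ and $(\nu_k)$, and may change from line to line. The symbol $\asymp$ means equality up to such constants.

\subsection{Unimodularity}

A \emph{branch} is a tree whose root has exactly one child, this child being the root of a Galton--Watson tree. Glue $D$ independent branches at their roots, where $\P(D=k+1)$ is proportional to $\nu_k/(k+1)$. The result is the unimodular Galton--Watson tree, and we call the walk indexed by it the UBRW, as in \cite{BM}. The tree labelled by the increments obeys the Mass-Transport Principle (MTP), see \cite{AL}:
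\[
\E\sum_{v}f(\ro,v)=\E\sum_v f(v,\ro)
\]
for every measurable $f\ge0$ that depends on the labelled tree and two marked vertices, but not otherwise on the root.

We also need the spine decomposition. Under $\P_n$, let the tree consist of a path $v_0,\dots,v_n$ with independent \emph{side trees} rooted at its vertices. Each of $v_0$ and $v_n$ has an independent copy of $\xi$ as its number of children off the path. Each other $v_i$ has $k-1$ children off the path with probability $k\nu_k/m$. All these children are roots of Galton--Watson trees. Summing over the choices of a child in each generation gives, for the UBRW and $n\ge1$,
\begin{equation}\label{eq:spine}
\E\sum_{|v|=n}f(\ro,v)=\E[D]\,m^{n-1}\,\E_n f(v_0,v_n).
\end{equation}

\subsection{Percolation}

Given the walk, declare each edge of $\Tr$ open independently with probability $p$. We write $\PP_p$ and $\EE_p$ for this percolation, and $\P$ and $\E$ for the walk. Let $K$ be the cluster of $o$ and let $\tau_p(x,y)=\PP_p(x\leftrightarrow y)$. The quantities
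\[
\chi(p)=\EE_p|K|,\qquad \theta(p)=\PP_p(|K|=\infty),\qquad
\nabla(p)=\sum_{x,y\in\Tr}\tau_p(o,x)\tau_p(x,y)\tau_p(y,o)
\]
are functions of the trace. The triangle condition is $\nabla(p_c(\Tr))<\infty$. For vertices $u,v$ of the family tree we abbreviate $\tau_p(S_u,S_v)$ to $\tau_p(u,v)$.

We use Harris' inequality, the BK inequality and Russo's formula \cite{Gr}. We also use \cite[Theorem 2.38]{Gr}, which gives
\begin{equation}\label{eq:power}
\tau_{p^t}(x,y)\le\tau_p(x,y)^t\qquad(t\ge1).
\end{equation}
All percolation parameters will be taken in $[p_-,p_+]$, where
\[
p_-=1/(2d),\qquad p_+=(1+1/m)/2 ,
\]
and all constants are uniform on this interval.

\subsection{Basic results}

The first lemma lets us pass between the BRW and the UBRW.

\begin{lem}\label{lem:comp}
Let $\Psi\ge0$ be a measurable function of subgraphs of $G$ containing $o$, increasing under inclusion. The expectations of $\Psi(\Tr)$ for the BRW and for the UBRW agree up to constant factors.
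\end{lem}

\begin{proof}
In the UBRW, the first child of the first child of $\ro$ is at $o$ with probability $1/d$, and its descendants form a BRW. This gives one inequality.

For the other, note that the UBRW has a bounded density with respect to the walk whose tree has $\xi+1$ branches at the root. The trace of the latter walk consists of a uniform edge at $o$ and the traces of two independent BRWs started from its endpoints. In a BRW, with probability $\P(\xi\ge2)/d$, the root has at least two children and the first child of the second one is at $o$. On this event that grandchild and the first child of the root start such a pair.
\end{proof}

The next lemma says that two independent traces have a small intersection.

\begin{lem}\label{lem:mom}
Let the root of $T$ have a random number of children with all moments finite, each the root of an independent Galton--Watson tree. Let $k\ge1$ and $\kappa\ge0$ satisfy $e^{k\kappa}m\rho<1$, and put $N(x)=\sum_{v:S_v=x}e^{\kappa|v|}$. Then
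\[
t_k(x_1,\dots,x_k)=\E[N(x_1)\cdots N(x_k)]
\]
belongs to $\ell^2(\Gamma^k)$. Equivalently, if $N'$ is an independent copy of $N$, then $J=\sum_xN(x)N'(x)$ satisfies $\E J^k<\infty$.
\end{lem}

\begin{proof}
Let $t_k(w;x)$ be the same function for a BRW started at $w$. We show by induction on $k$ that it is the kernel of a bounded operator $\ell^2(\Gamma^k)\to\ell^2(\Gamma)$. Write $N(x)=\1\{x=w\}+e^\kappa\sum_iN_i(x)$, where $i$ runs over the children of the root. Expanding the product gives
\[
t_k=e^{k\kappa}mPt_k+R_k .
\]
Here $R_k$ is a finite linear combination, with coefficients controlled by the moments of $\xi$, of kernels
\[
\prod_{i\in A_0}\1\{x_i=w\}\prod_{l=1}^{j}(Pt_{|A_l|})(w;x_{A_l}),
\]
where $A_0,\dots,A_j$ partition $\{1,\dots,k\}$ and $|A_l|<k$ for $l\ge1$. Each such kernel is a tensor product of bounded operators followed by restriction to a diagonal. So $R_k$ is bounded.

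The same expansion for the walk stopped at generation $n$ shows, by induction on $n$, that $t_k\le\sum_{j\ge0}(e^{k\kappa}mP)^jR_k$. Hence $t_k$ is bounded, and each of its rows lies in $\ell^2$. One further expansion at the root handles the general $T$. Finally $\E J^k=\|t_k\|_2^2$.
\end{proof}

In particular the number of visits to a finite set has all moments. The following inequality is due to Dewan and Muirhead \cite{DM}, and we use it as in \cite{H22}.

\begin{lem}\label{lem:ent}
On any subgraph of $G$, for $p_-\le p'<p\le p_+$ and $n\ge1$,
\[
\PP_p(|K|\ge n)\le\Big(\frac2n+C(p-p')^2\Big)\EE_{p'}|K| .
\]
\end{lem}

\begin{proof}
Explore $K$ edge by edge until it is exhausted or at least $n$ vertices are found. At most $d|K|$ edges are examined. By the chain rule, the relative entropy $H$ of the exploration under $\PP_{p'}$ with respect to $\PP_p$ is at most $C(p-p')^2\EE_{p'}|K|$. Let $a\le b$ be the probabilities of $\{|K|\ge n\}$ at $p'$ and at $p$. Then
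\[
H\ge\int_a^b\frac{x-a}{x(1-x)}\,dx\ge\frac{(b-a)^2}{2b}.
\]
So $b\le2a+8H$, and Markov's inequality bounds $a$.
\end{proof}

\begin{rem}\label{rem:rare}
Let $\tau^G_p$ be the two-point function of $G$ itself, and let $p_{2\to2}(G)$ be the threshold for its boundedness on $\ell^2(\Gamma)$. Since $\E\chi(p)\le\sum_x\tau_p^G(o,x)t_1(x)$ and $t_1\in\ell^2$, we have $p_c(\Tr)\ge p_{2\to2}(G)$. Almost surely the trace contains a translate of every finite subgraph of $G$. As $\tau^G_p$ is unbounded at $p_{2\to2}(G)$ \cite{H19}, the two-point operator of $\Tr$ is unbounded at $p_c(\Tr)$. Moreover $p_c(G)<p_{2\to2}(G)$ by \cite{OA}. So there is an interval of subcritical $p$ for which the susceptibility is unbounded over the vertices of $\Tr$. These facts are not used below.
\end{rem}

\section{Percolation on the trace}

\begin{thm}\label{thm:ann}
Consider a BRW on a Cayley graph, satisfying \eqref{eq:ass}. There are constants $p_c\in(0,1)$ and $\eps_0>0$ such that $p_c(\Tr)=p_c$ a.s.\ and
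\[
\E\nabla(p_c+\eps_0)<\infty .
\]
Moreover, for $0<\eps\le\eps_0$ and $n\ge1$,
\[
\E\chi(p_c-\eps)\asymp\eps^{-1},\qquad
\E\theta(p_c+\eps)\asymp\eps,\qquad
\E\,\PP_{p_c}(|K|\ge n)\asymp n^{-1/2}.
\]
\end{thm}

\begin{thm}\label{thm:que}
In the same setting, almost every trace satisfies the triangle condition. Almost surely, for all sufficiently small $\eps$, each of
\[
\eps\,\chi(p_c-\eps),\qquad \eps^{-1}\theta(p_c+\eps),\qquad \eps^{-1}\PP_{p_c}(|K|\ge\eps^{-2})
\]
lies between $(\log1/\eps)^{-C}$ and $(\log1/\eps)^{C}$. In particular $\gamma=\beta=1$ and $\delta=2$.
\end{thm}

Until the last proof of this section we work with the UBRW. We begin with the mean two-point function of a generation,
\[
a_n(p)=\E\sum_{|v|=n}\tau_p(\ro,v).
\]

\begin{lem}\label{lem:super}
The limit $\lambda(p)=\lim_n a_n(p)^{1/n}$ exists and lies in $[mp,m]$. Moreover $a_n(p)\le C\lambda(p)^n$ for all $n$.
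\end{lem}

\begin{proof}
Let $n,n'\ge1$ and work under $\P_{n+n'+3}$. Consider the event that $v_{n+1}$ has a first side child $w$, located at $S_{v_n}$, and that $v_{n+2}$ has a first side child $w'$, located at $S_{v_{n+3}}$. It has a fixed positive probability and is independent of the steps along the spine.

On this event take the path $v_0,\dots,v_n$ with its side trees, but replace the side tree of $v_n$ by the descendants of $w$. This has law $\P_n$. In the same way $v_{n+3},\dots,v_{n+n'+3}$ and $w'$ give an independent translated sample of $\P_{n'}$. Both traces are contained in $\Tr$, and three edges join them. By Harris' inequality and \eqref{eq:spine},
\[
a_{n+n'+3}\ge c\,a_na_{n'} .
\]
Thus $(ca_{n-3})_{n\ge4}$ is supermultiplicative. By Fekete's lemma $\lambda$ exists and $ca_{n-3}\le\lambda^n$. The bounds on $\lambda$ follow from $p^n\le\tau_p(v_0,v_n)\le1$.
\end{proof}

Next we show that the particles of generation $n$ that are strongly connected to the root make a negligible contribution to $a_n$.

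\begin{lem}\label{lem:thin}
There is $c_1>0$ such that for all $n$,
\[
\E\sum_{|v|=n}\1\{\tau_{p_+}(\ro,v)>e^{-c_1n}\}\le Ce^{-c_1n}.
\]
\end{lem}

\begin{proof}
Work under $\P_n$. Let $V_i$ be the set of positions of the side tree of $v_i$, including $S_{v_i}$. Call an interval $[i,j]$ with $i<j$ a \emph{bridge} if $V_i\cap V_j\ne\emptyset$.

\emph{Step 1.} Fix intervals $[i_a,j_a]$, $1\le a\le b$, such that no integer is an endpoint of more than two of them. Let $\ell$ be the length of their union. We claim that
\begin{equation}\label{eq:lace}
\P_n(\text{all these intervals are bridges})\le C^b\rho^{\ell}.
\end{equation}
Sum over points $y_a\in V_{i_a}\cap V_{j_a}$ and condition on the spine. The left side is at most $\E_n\sum_y\prod_ig_i$, where $g_i$ is the conditional probability that $V_i$ contains every $y_a$ whose interval has $i$ as an endpoint. For at most $2b$ indices, $g_i$ is a function of one or two relative positions $S_{v_i}^{-1}y_a$, and Lemma \ref{lem:mom} bounds its $\ell^2$ norm by $C$. The other $g_i$ equal $1$.

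We evaluate from left to right. Put $O_i=\{a:i_a\le i<j_a\}$. For $z\in\Gamma^{O_i}$, let $F_i(z)$ be the expectation of $g_0\cdots g_i$, summed over the $y_a$ with $j_a\le i$, and with $y_a=S_{v_i}z_a$ for $a\in O_i$. Then $F_0=g_0$, and the number $F_n$ is the quantity we want to bound. To obtain $F_{i+1}$ from $F_i$, first form
\[
z\mapsto\frac1d\sum_{s\in\Sigma}F_i\big((sz_a)_{a\in O_i}\big),
\]
then multiply by $g_{i+1}$ and sum over the $z_a$ with $j_a=i+1$.

If $O_i\ne\emptyset$, then $\Gamma$ acts freely on $\Gamma^{O_i}$, so the first operation has norm $\rho$ on $\ell^2$. This happens for exactly $\ell$ indices, and for the others the operation is the identity. The second operation does nothing unless $i+1$ is an endpoint. In that case it has norm at most $\|g_{i+1}\|_2$, by Cauchy--Schwarz. This proves \eqref{eq:lace}.

\emph{Step 2.} Call a bridge \emph{long} if its length is at least $N$. Call an index \emph{covered} if it lies in a long bridge. Choose a minimal family of long bridges that has the same union as all the long bridges. No point lies in three of its members, so it has $b\le2n/N$ members. It is determined by its sets of left and right endpoints. If its union has length $\ell$, then at most $\ell+b$ indices are covered. Hence \eqref{eq:lace} gives
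\[
\P_n(\text{at least $(1-\eta)n$ indices are covered})\le Ce^{\eps_Nn}\rho^{(1-\eta-2/N)n},
\]
where $\eps_N\to0$ as $N\to\infty$. Since $m\rho<1$, we can fix $\eta>0$ and $N$ so that this is at most $Cm^{-n}e^{-cn}$.

\emph{Step 3.} Put
\[
\Pi_i=\{S_{v_i}\}\cup\bigcup_{j\le i\le k,\ 0<k-j<N}(V_j\cap V_k).
\]
By Lemma \ref{lem:mom}, $\E_n|\Pi_i|\le C$. The variables $|\Pi_i|$ are independent along any set of indices more than $2N$ apart. Therefore
\[
\P_n(|\Pi_i|>M\text{ for at least $\eta n/2$ indices})\le2^{n+1}(C/M)^{\eta n/(4N+2)}.
\]
Fix $M$ so that this is at most $2(2m)^{-n}$.

\emph{Step 4.} Let $n\ge N$ and suppose that neither of these two events occurs. Then there is a set $U$ of at least $\eta n/2$ uncovered indices with $|\Pi_i|\le M$. Also $S_{v_0}\ne S_{v_n}$, since $[0,n]$ is not a long bridge.

For $i\in U$, every path in $\Tr$ from $S_{v_0}$ to $S_{v_n}$ meets $\Pi_i$. This is clear for $i=n$. For $i<n$, the sets $\bigcup_{j\le i}V_j$ and $\bigcup_{k>i}V_k$ intersect only inside $\Pi_i$, and every edge of $\Tr$ other than $\{S_{v_i},S_{v_{i+1}}\}$ lies within one of them. So there is no open path if all edges touching $\Pi_i$ are closed. This has probability at least $(1-p_+)^{dM}$.

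If $i<i'$ lie in $U$ and $\Pi_i\cap\Pi_{i'}\ne\emptyset$, then some bridge contains both indices, and hence $i'-i<N$. So every vertex lies in at most $N$ of the sets $\Pi_i$, $i\in U$. We may therefore choose greedily $cn$ indices of $U$ for which the sets of edges touching $\Pi_i$ are disjoint. This gives $\tau_{p_+}(v_0,v_n)\le e^{-cn}$, and \eqref{eq:spine} finishes the proof.
\end{proof}

Let $p_-\le p\le p'\le p_+$, and apply \eqref{eq:power} with $t=\log p/\log p'$. If $\tau_{p'}(\ro,v)\le e^{-c_1n}$, then $\tau_p(\ro,v)\le e^{-c_1(t-1)n}\tau_{p'}(\ro,v)$. Lemma \ref{lem:thin} bounds the remaining terms, so
\begin{equation}\label{eq:slope}
a_n(p)\le e^{-c(p'-p)n}a_n(p')+Ce^{-c_1n}.
\end{equation}

We now fix three parameters for the rest of the paper. Choose $\alpha\in(0,1/2]$ with
\begin{equation}\label{eq:alpha}
m^{\alpha}e^{-(1-\alpha)c_1/2}<1,
\end{equation}
and define $q>1$ by $1/q=1-\alpha/2$. H\"older's inequality gives $\|f\|_q\le\|f\|_1^{1-\alpha}\|f\|_2^{\alpha}$. By Lemma \ref{lem:mom} we can then choose $\kappa\in(0,c_1/2]$ so small that the variable $J$ of two independent UBRWs has a finite moment of order $6q/(q-1)$.

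A \emph{monotone functional} is a measurable function $f(T,v)\ge0$ of a tree labelled by increments and of a vertex $v$, which does not depend on the root and can only increase when the labelled tree is enlarged. We write $\|f\|_q$ for the $L^q(\P)$ norm of $f(T,\ro)$ under the UBRW.

Consider independent branches $T_1,\dots,T_D$ glued at $\ro$, and let $V_i$ now be the set of positions of $T_i$. The branches meet in the sets
\[
I_i=V_i\cap\bigcup_{j\ne i}V_j,\qquad I=\bigcup_iI_i .
\]
For a monotone functional $f$ put
\[
Y_i[f]=\sum_{v\in T_i:\,S_v\in I_i}e^{\kappa|v|}f(T_i,v).
\]
These variables are dependent, because each branch selects the points at which the others are evaluated. The next lemma decouples them at the cost of an exponent $q$ close to $1$. Its last step is related to the rerooting of intersections in \cite{H20}.

\begin{lem}\label{lem:dec}
For fixed $D\ge3$ and monotone functionals $f_1,f_2,f_3$,
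\[
\E\big[|I|^3\,Y_1[f_1]Y_2[f_2]Y_3[f_3]\big]\le CD^9\|f_1\|_q\|f_2\|_q\|f_3\|_q .
\]
\end{lem}

\begin{proof}
Put $\varphi_i(x)=\sum_{v\in T_i:S_v=x}e^{\kappa|v|}f_i(T_i,v)$, which depends only on the $i$th branch. Then
\[
Y_i[f_i]\le\sum_{j\ne i}\sum_x\varphi_i(x)\1_{V_j}(x),\qquad
|I|\le\sum_{j\ne l}\sum_x\1_{V_j}(x)\1_{V_l}(x).
\]
Multiply out and use the independence of the branches. We obtain at most $D^9$ terms of the form
\[
\sum_{x_1,\dots,x_6\in\Gamma}\ \prod_jH_j ,
\]
where $H_j$ is the expectation of the factors belonging to branch $j$. Each variable occurs in exactly two of the $H_j$, and at most twelve $H_j$ differ from $1$. By Finner's inequality \cite{Fi}, which here amounts to applying Cauchy--Schwarz to one variable at a time, such a sum is at most $\prod_j\|H_j\|_2$.

To compute $\|H_j\|_2^2$, take two independent copies of the branch, with position sets $V$ and $V'$. For $j>3$ the result is $\E|V\cap V'|^l$ for some $l\le6$, which is finite. For $j\le3$ it is
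\[
\E\Big[|V\cap V'|^l\sum_x\varphi_j(x)\varphi_j'(x)\Big],\qquad l\le5 .
\]
Enlarge the two branches to independent UBRWs $(T,S)$ and $(T',S')$, and let $V,V'$ denote their position sets. By monotonicity,
\[
\|H_j\|_2^2\le\E\sum_{v,v'}\1\{S_v=S'_{v'}\}\,e^{\kappa(|v|+|v'|)}f_j(T,v)f_j(T',v')\,|V\cap V'|^5 .
\]
Apply the MTP first in $T$ and then in $T'$, exchanging $(\ro,\ro')$ with $(v,v')$. The indicator and the exponential are unchanged. On $\{S_v=S'_{v'}\}$ both walks are translated by the same element, so $|V\cap V'|$ is unchanged too. Since $|V\cap V'|\le J$, we get
\[
\|H_j\|_2^2\le\E\big[f_j(T,\ro)f_j(T',\ro')J^6\big]\le\|f_j\|_q^2\,\|J^6\|_{q/(q-1)} ,
\]
by H\"older's inequality and independence.
\end{proof}

For $L\in\mathbb N\cup\{\infty\}$, let $\tau(u,v)=\tau_p^L(u,v)$ be the probability that $S_u$ and $S_v$ are joined by an open path of length at most $L$. For $0\le s\le\kappa$ consider the monotone functionals
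\[
W_s(v)=\sum_{w}\tau(v,w)e^{-s\dist(v,w)},\qquad B(v)=\sum_w\tau(v,w)^2 .
\]
The first is a damped susceptibility. The damping will allow us to work above $p_c$.

\begin{lem}\label{lem:tri}
For $0\le s\le\kappa$ and all $L$,
\begin{align}
\E\sum_{v,w}\tau(\ro,v)\tau(v,w)\tau(w,\ro)&\le C\|B\|_q^3,\label{eq:t1}\\
\E\sum_{v,w}\tau(v,\ro)\tau(\ro,w)e^{-s\dist(v,w)}&\le C\|B\|_q\|W_s\|_q^2 .\label{eq:t2}
\end{align}
For $L=\infty$ and $s\le\kappa/2$, the variable $Z_s=\sum_v\1\{S_v\in K\}e^{-s|v|}$ satisfies
\begin{equation}\label{eq:t3}
\E\,\EE_pZ_s^2\le C\|W_{2s}\|_q\|W_s\|_q^2 .
\end{equation}
\end{lem}

\begin{proof}
Each left side has the form $\E\sum_{v,w}F(\ro,v,w)$. By the MTP this equals the expected sum of $F(u,v,w)$ over the triples whose median in $T$ is $\ro$. Add one more branch at $\ro$, so that $D\ge3$. This can only increase the sum. Every such triple now lies in $T_i\times T_j\times T_l$ for some distinct $i,j,l$, and then $\dist(u,v)=|u|+|v|$, and likewise for the other two pairs.

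For $u\in T_i$, let $\pi_i(u)$ be the probability that $S_u$ is joined to $I_i$ by an open path of length at most $L$ in the trace of $T_i$, all of whose vertices except the last lie outside $I_i$. Paths of length zero are allowed. For different branches these events depend on disjoint sets of edges, since an edge with an endpoint in $V_i\setminus I_i$ is crossed by no other branch. Any path in $\Tr$ from $S_u$ to $V_j$, $j\ne i$, begins with a path of this kind. Therefore
\begin{equation}\label{eq:cut}
\tau(u,v)\le\pi_i(u)\pi_j(v),
\end{equation}
and for $L=\infty$ the probability that $S_u,S_v,S_w$ lie in one cluster is at most $\pi_i(u)\pi_j(v)\pi_l(w)$.

Let $\tau_i$ be the two-point function in the trace of $T_i$ alone. Then $\pi_i(u)\le\sum_{x\in I_i}\tau_i(x,S_u)$. Each $x\in I_i$ equals $S_z$ for some $z\in T_i$. Cauchy--Schwarz and the inequality $\dist(z,u)\le|z|+|u|$ give, for $0\le s\le\kappa$,
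\[
\sum_{u\in T_i}\pi_i(u)^2\le|I|\,Y_i[B],\qquad
\sum_{u\in T_i}\pi_i(u)e^{-s|u|}\le Y_i[W_s].
\]
Hence the triples in $T_i\times T_j\times T_l$ contribute to the three sums at most
\[
|I|^3Y_i[B]Y_j[B]Y_l[B],\qquad |I|\,Y_i[B]Y_j[W_s]Y_l[W_s],\qquad Y_i[W_{2s}]Y_j[W_s]Y_l[W_s],
\]
respectively. We have $|I|\ge1$, there are at most $D^3$ choices of $(i,j,l)$, and $D$ has all moments. Lemma \ref{lem:dec} completes the proof.
\end{proof}

Define
\[
X_L(p,s)=\E W_s(\ro),\qquad A=\sup_n e^{-sn}\,\E\sum_{|v|=n}\tau(\ro,v),
\]
and write $X=X_\infty$, so that $X(p,s)=\sum_na_n(p)e^{-sn}$. Always $1\le A\le X_L$. If $X(p,s)<\infty$, then $\lambda(p)\le e^s$, and Lemma \ref{lem:super} shows that
\begin{equation}\label{eq:A}
X(p,s)<\infty\quad\Longrightarrow\quad A\le C\ \text{ for every }L .
\end{equation}
The constant does not depend on the size of $X(p,s)$.

\begin{lem}\label{lem:weak}
For $0\le s\le\kappa$ and all $L$,
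\[
\|B\|_q\le CA,\qquad \|W_s\|_2\le CAX_L .
\]
For $L<\infty$, moreover, $\partial_pX_L\le CA^3X_L^2$.
\end{lem}

\begin{proof}
Let $B_n=\sum_{|v|=n}\tau(\ro,v)^2$. By Lemma \ref{lem:thin} and $s\le c_1/2$,
\[
\|B_n\|_1\le e^{-c_1n}Ae^{sn}+Ce^{-c_1n}\le CAe^{-c_1n/2}.
\]
Also $\|B_n\|_2\le Cm^n$, since $B_n$ is at most the size of generation $n$. Interpolating and summing over $n$ with the help of \eqref{eq:alpha} gives $\|B\|_q\le CA$.

Let $L<\infty$. Then $W_s(\ro)$ is at most the number of visits to a finite ball, so $\|W_s\|_2<\infty$. Since $\dist(v,w)\le|v|+|w|$, inequality \eqref{eq:t2} yields
\[
\|W_s\|_2^2\le CA\|W_s\|_q^2\le CAX_L^{2-2\alpha}\|W_s\|_2^{2\alpha}.
\]
As $\alpha\le1/2$, it follows that $\|W_s\|_2\le CAX_L$. The case $L=\infty$ follows by monotone convergence.

For $L<\infty$ the function $X_L$ is a polynomial in $p$, because only the edges of a finite ball are relevant. As in \cite{AN}, Russo's formula and the BK inequality give
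\[
p\,\partial_p\tau(\ro,w)\le d\sum_v\tau(\ro,v)\tau(v,w).
\]
Multiply by $e^{-s|w|}$, sum over $w$, take expectations, and move the root to $v$ by the MTP. By \eqref{eq:t2} the result is at most $C\|B\|_q\|W_s\|_2^2\le CA^3X_L^2$.
\end{proof}

Our candidate for the critical probability is
\[
p_*=\sup\{p:X(p,0)<\infty\}.
\]
For $p<1/d$, counting paths gives $X(p,0)\le\sum_x\tau^G_p(o,x)t_1(x)<\infty$. For $p>1/m$ we have $\lambda(p)>1$. Hence $p_-<p_*<p_+$. Put $\sigma(p)=\log\lambda(p)$.

\begin{prop}\label{prop:crit}
There is $\eps_0>0$ such that $\E\nabla(p_*+\eps_0)<\infty$ and, for $0<\eps\le\eps_0$:
\begin{enumerate}
\item[(i)] $X(p_*-\eps,0)\asymp\eps^{-1}$;
\item[(ii)] $c\eps\le\sigma(p_*+\eps)\le\kappa/4$, and $X(p_*+\eps,s)\to\infty$ as $s\downarrow\sigma(p_*+\eps)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $A\le X_L$, Lemma \ref{lem:weak} gives $\partial_pX_L^{-4}\ge-C$, uniformly in $L$. Letting $L\to\infty$ we find, for $p<p_+$ and $0\le s\le\kappa$, that
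\begin{equation}\label{eq:open}
X(p,s)<\infty\quad\Longrightarrow\quad X(p',s)<\infty\ \text{ for some }p'>p .
\end{equation}
In particular $X(p_*,0)=\infty$, so $\lambda(p_*)\ge1$.

For $p<p_*$ and $s=0$, \eqref{eq:A} and Lemma \ref{lem:weak} give $\partial_pX_L^{-1}\ge-C$. Integrating from $p_*-\eps$ to $p_*$ and letting $L\to\infty$ proves the lower bound in (i). Next, $a_n(p)\le C$ for $p<p_*$ by \eqref{eq:A}. Connection probabilities are left-continuous in $p$, so $a_n(p_*)\le C$ as well. Summing \eqref{eq:slope} over $n$, with $p'=p_*$, proves the upper bound in (i).

We now know that $X(p_*,\kappa/4)<\infty$. By \eqref{eq:open} we can choose $\eps_0>0$ with $p_*\pm\eps_0\in(p_-,p_+)$ and $X(p_*+\eps_0,\kappa/4)<\infty$. Then $\sigma(p_*+\eps_0)\le\kappa/4$. Furthermore \eqref{eq:A}, Lemma \ref{lem:weak} and \eqref{eq:t1} give $\E\nabla(p_*+\eps_0)\le C$.

If $p_*\le p<p'\le p_+$, then $\lambda(p)\ge1$, and \eqref{eq:slope} implies
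\[
\sigma(p')\ge\sigma(p)+c(p'-p).
\]
Thus $\sigma(p_*+\eps)\ge c\eps$. Finally let $p=p_*+\eps$. If $X(p,\sigma(p))$ were finite, then \eqref{eq:open} would give $\sigma(p')\le\sigma(p)$ for some $p'>p$, a contradiction. Monotone convergence completes (ii).
\end{proof}

\begin{prop}\label{prop:Q}
For $0<\eps\le\eps_0$, each of
\[
Q_1=\eps\,\chi(p_*-\eps),\qquad Q_2=\eps^{-1}\theta(p_*+\eps),\qquad Q_3=\eps^{-1}\PP_{p_*}(|K|\ge\eps^{-2})
\]
satisfies $\E Q_i\le C$ and $\P(Q_i\ge c)\ge c$.
\end{prop}

\begin{proof}
Take $L=\infty$ throughout. By \eqref{eq:A} and Lemma \ref{lem:weak},
\begin{equation}\label{eq:rh}
\|W_s\|_q\le\|W_s\|_2\le CX(p,s)\qquad\text{whenever }X(p,s)<\infty .
\end{equation}

\emph{Upper bounds.} We have $\chi(p)\le W_0(\ro)$, so $\E Q_1\le C$ by Proposition \ref{prop:crit}. Lemma \ref{lem:ent} with $p'=p_*-\eps$ then gives
\[
\E\,\PP_{p_*+\eps}(|K|\ge\eps^{-2})\le C\eps .
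\]
This bounds $\E Q_2$ and $\E Q_3$. It also shows that $\E\,\PP_{p_*}(|K|\ge n)\le Cn^{-1/2}$ for all $n$.

\emph{Lower bound for $Q_1$.} Let $p=p_*-\eps$, and let $\ell(v)$ be the number of visits to $S_v$. By the MTP,
\[
\E\chi(p)=\E\sum_v\frac{\tau(\ro,v)}{\ell(v)}=\E\frac{W_0(\ro)}{\ell(\ro)} .
\]
Cauchy--Schwarz gives $X(p,0)^2\le\E\chi(p)\,\|W_0\|_2\|\ell(\ro)\|_2$. By \eqref{eq:rh} it follows that $\E\chi(p)\ge c/\eps$ and $\|\chi(p)\|_2\le C/\eps$. The Paley--Zygmund inequality now gives constants $c_2,c_3>0$ such that
\begin{equation}\label{eq:Q1}
\P\big(\chi(p_*-\eps)\ge c_2/\eps\big)\ge c_3\qquad(0<\eps\le\eps_0).
\end{equation}

\emph{Lower bound for $Q_2$.} Let $p=p_*+\eps$ and $\sigma(p)<s\le\kappa/2$, and write $X=X(p,s)<\infty$. By Lemma \ref{lem:super} and Proposition \ref{prop:crit},
\[
X(p,2s)\le C\sum_ne^{-\sigma(p)n}\le C/\eps .
\]
Hence \eqref{eq:t3} and \eqref{eq:rh} give $\E\,\EE_pZ_s^2\le CX^2/\eps$. Also $\EE_pZ_s=W_s(\ro)$, which is at least $X/2$ with probability at least $c$, by \eqref{eq:rh} and Paley--Zygmund. Combining this with Markov's inequality, the two bounds
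\[
\EE_pZ_s\ge X/2,\qquad \EE_pZ_s^2\le CX^2/\eps
\]
hold together with probability at least $c$. On that event Paley--Zygmund, applied under $\PP_p$, gives
\[
\PP_p(Z_0\ge X/4)\ge\PP_p(Z_s\ge X/4)\ge c\eps .
\]
The constants do not depend on $s$. Let $s\downarrow\sigma(p)$, so that $X\to\infty$. We obtain $\PP_p(Z_0=\infty)\ge c\eps$ with probability at least $c$. Every vertex is visited finitely often, so $Z_0=\infty$ implies $|K|=\infty$.

\emph{Lower bound for $Q_3$.} Let $t=\eps^{-2}$ and $p=p_*-\eta\eps$, where $\eta\in(0,1]$ will be chosen below. By \eqref{eq:t3} with $s=0$ we have $\E\,\EE_p|K|^2\le C(\eta\eps)^{-3}$. The upper bounds above give
\[
\E\,\EE_p[|K|;|K|<t]\le\sum_{n\le t}\E\,\PP_{p_*}(|K|\ge n)\le C/\eps .
\]
By Markov's inequality and \eqref{eq:Q1} there is a constant $M$, independent of $\eta$ and $\eps$, such that with probability at least $c_3/2$,
\[
\EE_p|K|\ge\frac{c_2}{\eta\eps},\qquad \EE_p|K|^2\le\frac M{(\eta\eps)^3},\qquad \EE_p[|K|;|K|<t]\le\frac M\eps .
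\]
Take $\eta=\min\{1,c_2/(2M)\}$. On this event $\EE_p[|K|;|K|\ge t]\ge c_2/(2\eta\eps)$. Cauchy--Schwarz then gives $\PP_{p_*}(|K|\ge t)\ge\PP_p(|K|\ge t)\ge c\eps$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ann} and \ref{thm:que}]
The quantities $\nabla(p)$, $Q_i$ and $\1\{Q_i\ge c\}$ are increasing functions of the trace. By Lemma \ref{lem:comp}, the bound on $\E\nabla(p_*+\eps_0)$ and Proposition \ref{prop:Q} hold for the BRW, with which we now work. This gives all the estimates of Theorem \ref{thm:ann}, with $p_*$ in place of $p_c$.

Let $\eps_k=2^{-k}$. By Markov's inequality and Borel--Cantelli, a.s.\ $Q_i(\eps_k)\le k^2$ for all large $k$.

For the lower bounds put $j_k=\lceil2\log k/\log m\rceil$. By the Kesten--Stigum theorem, a.s.\ generation $j_k$ has at least $k$ particles for all large $k$. Given the walk up to that generation, these particles start independent BRWs. Each of them, seen from its own starting point, has $Q_i(\eps_k)\ge c$ with probability at least $c$. Since $\sum_k(1-c)^k<\infty$, a.s.\ at least one of them does so for all large $k$. Its starting point is joined to $o$ by a path of at most $j_k$ edges of $\Tr$. Harris' inequality gives, for the whole trace,
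\[
Q_i(\eps_k)\ge c\,p_-^{\,j_k}\ge c\,k^{-C}.
\]
The unnormalized quantities are monotone in $\eps$, so both bounds extend to all small $\eps$.

In particular, a.s.\ $\chi(p)<\infty$ for every $p<p_*$ and $\theta(p)>0$ for every $p>p_*$. Hence $p_c(\Tr)=p_*$ a.s., and both theorems follow.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The recurrence threshold}

The question of \cite{BM} also covers $m=1/\rho$, where our proof fails. On a regular tree $t_1(x)$ is then of order $(d-1)^{-|x|/2}$, which is not square summable. Two independent traces still have a finite intersection \cite{H20}, but its mean is infinite, and the bound \eqref{eq:cut} loses too much. A proof would have to use that most points of a large intersection are not connected to each other.

\begin{conj}
Theorems \ref{thm:ann} and \ref{thm:que} hold for $m=1/\rho$ when the offspring distribution is bounded.
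\end{conj}

\subsection{Heavy tails}

Some moment assumption is needed in Theorem \ref{thm:ann}. Let $G$ be the $3$-regular tree, let $p=0.99$, and suppose that $\P(\xi\ge N)$ is of order $N^{-1.1}$. If $(R_n)$ is simple random walk, then $\E\chi(p)\le\sum_nm^n\E p^{|R_n|}$. This is finite when $m$ is close enough to $1$, and then $p\le p_c(\Tr)$.

If the root has at least $Cn3^n$ children, then with probability at least $1/2$ the trace contains the ball of radius $n$, which forces $\nabla(p)\ge c(4p^4)^n$. Since $4p^4>3^{1.1}$, we get $\E\nabla(p)=\infty$.

\begin{que}
Is a finite third moment enough for Theorem \ref{thm:ann}? What are the exponents when $\xi$ has infinite variance?
\end{que}

\subsection{Individual traces and random base graphs}

We expect that the logarithms in Theorem \ref{thm:que} are an artefact of the Borel--Cantelli argument.

\begin{que}
Does $\eps\,\chi(p_c-\eps)$ converge a.s.\ to a positive finite limit as $\eps\to0$?
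\end{que}

Lemma \ref{lem:super} uses that all vertices of $G$ look alike. A random base graph can have rare regions of its own, as in \cite{AH,BPT}.

\begin{que}
Which mixing assumptions on a unimodular random base graph give mean-field behaviour on the trace?
\end{que}

\end{document}
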